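\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}

\newcommand{\p}{{\mathbb P}}
\newcommand{\sco}{\mathscr{O}}
\newcommand{\sci}{\mathscr{I}}
\newcommand{\scf}{\mathscr{F}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\tH}{\mathrm{H}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\xra}{\xrightarrow}
\newcommand{\W}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1.}\quad\emph{#2}\par
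\smallskip\noindent\ignorespaces}

\begin{document}

\title[Globally generated bundles with $c_1=4$]{Globally generated vector
bundles on $\p^n$ with $c_1=4$: a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anghel, Coand\u{a} and Manolache
[Mem. Amer. Math. Soc. 253 (2018), no.~1209] classifying the globally
generated vector bundles with first Chern class $4$ on projective spaces.
Such a bundle and the dual of the kernel of its evaluation map have mutually
dual cohomology tables. Classical vanishing theorems and Clifford's theorem
determine these tables, and Beilinson's theorem then gives the bundle. The
proof needs neither spectra of reflexive sheaves nor the classification for
$c_1\leq 3$, and the case $n\geq 4$ is independent of the case $n=3$.
\end{abstract}

\maketitle
\tableofcontents

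\section*{Introduction}

Globally generated vector bundles on $\p^n$ were classified for $c_1\leq 2$ by
Sierra and Ugaglia \cite{su}, and for $c_1=3$ by the same authors \cite{su2}
and by Anghel and Manolache \cite{am}. Chiodera and Ellia \cite{ce} studied
those of rank $2$ with $c_1\leq 5$. The case $c_1=4$, where the list becomes
much longer, is the subject of the memoir \cite{acm} of Anghel, Coand\u{a} and
Manolache. The purpose of this paper is to prove its main theorem in a few
pages.

We work over an algebraically closed field $k$ of characteristic $0$, and
$n\geq 2$ throughout. Call a vector bundle $E$ on $\p^n$ \emph{admissible} if it
is globally generated and $\tH^0(E^\ast)=\tH^1(E^\ast)=0$. Sierra and Ugaglia
observed that it is enough to classify these. For $E$ globally generated,
define $P(E)$ by the exact sequence
\[
0\lra P(E)^\ast\lra \tH^0(E)\otimes\sco\lra E\lra 0\,.
\]
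Recall that an $m$-\emph{instanton} is a rank $2$ bundle $G$ on $\p^3$ with
$c_1=0$, $c_2=m$ and $\tH^0(G)=\tH^1(G(-2))=0$. The $1$-instantons are the
nullcorrelation bundles. The following statement is \cite[Thm.~0.2]{acm}, with
its original numbering of the cases.

\begin{thm}\label{T:main}
Every indecomposable admissible bundle $E$ on $\p^n$ with $c_1=4$ is, in
suitable coordinates, of one of the following types:
\begin{enumerate}
\item[(i)] $E\simeq\sco(4)$;
\item[(ii)] $n=3$, $c_2=5$, and $E(-2)$ is a nullcorrelation bundle;
\item[(iii)] $n=3$, $c_2=6$, and $E(-2)$ is a $2$-instanton;
\item[(iv)] $n=3$, $c_2=6$, and $E$ is the kernel of
\[
(X_0,X_1,X_2,X_3^2):3\sco(2)\oplus\sco(1)\lra\sco(3)\,;
\]
\item[(v)] $n=3$, $c_2=7$, and $E(-2)$ is a general $3$-instanton;
\item[(vi)] $n=3$, $c_2=7$, and $E$ is the kernel of
\[
\begin{pmatrix}X_0&X_1&X_2&X_3&0\\0&X_0&X_1&X_2&X_3\end{pmatrix}:
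5\sco(2)\lra2\sco(3)\,;
\]
\item[(vii)] $n=3$, $c_2=7$, and $E$ is the kernel of
\[
(X_0,X_1,X_2^2,X_2X_3,X_3^2):2\sco(2)\oplus3\sco(1)\lra\sco(3)\,;
\]
\item[(viii)] $n=5$, $c_2=7$, and $E\simeq\Omega(2)$;
\item[(ix)] $E\simeq P(E_0)$, with $E_0$ of one of the types
\emph{(i)--(viii)};
\item[(x)] $n=3$, $c_2=8$, and $E(-2)$ is a general $4$-instanton;
\item[(xi)] $n=3$, $c_2=8$, and $E(-2)$ is the kernel of an epimorphism
$4\sco\ra\sco(2)$;
\item[(xii)] $n=3$, $c_2=8$, and $E(-2)$ is the kernel of a general
epimorphism $3\sco(1)\oplus3\sco\ra\Omega(3)$;
\item[(xiii)] $n=3$, $c_2=8$, and $E(-2)$ is the kernel of a general
epimorphism $4\sco\oplus2\sco(-1)\ra2\sco(1)$;
\item[(xiv)] $n=3$, $c_2=8$, and $E(-2)$ is the kernel of a general
epimorphism $\sco\oplus5\sco(-1)\ra\sco(1)$;
\item[(xv)] $n=3$, $c_2=8$, and $E$ is the cohomology of the monad
\[
\sco(-1)\xra{\binom{s}{x}}\bigl(2\sco(2)\oplus2\sco(1)\bigr)\oplus4\sco
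\xra{(p,\,0)}\sco(3)\,,
\]
with $p=(X_0,X_1,X_2^2,X_3^2)$, $s=(0,0,-X_3^2,X_2^2)^{\mathrm t}$ and
$x=(X_0,\dots,X_3)^{\mathrm t}$;
\item[(xvi)] $n=4$, $c_2=8$, and $E$ is the kernel of a morphism
$\phi:E'\ra\sco(2)$ with $\tH^0(\phi(-1))$ injective. Here
\[
E':=\Cok\bigl(\delta_4(4):\sco\oplus4\sco(-1)\lra4\sco(1)\oplus6\sco\bigr)\,,
\]
where $(C_\bullet,\delta_\bullet)$ is the Koszul complex of
$X_0,\dots,X_3,X_4^2$. Morphisms $\phi$ with this property exist, and all of
them are epimorphisms.
\end{enumerate}
\end{thm}

The word ``general'' has the meaning given to it in
\cite[Remarks~5.2 and~6.4]{acm}. In (v) it says that $E(-2)$ has no jumping
line of order $3$. In (x) and (xii)--(xiv) it says that the globally generated
members form an open subset of the family. We prove this in
Appendix~\ref{A:general}, where we also check that these subsets are not empty.
The memoir describes them geometrically in the cases (xii)--(xiv). We neither
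use nor reprove those descriptions.

The proof in \cite{acm} passes, on $\p^3$, to a stable rank $2$ reflexive
quotient of $E$ and examines its possible spectra one at a time, using known
classifications of stable bundles. It then determines which of the resulting
bundles extend to $\p^4$ and beyond. The sequels \cite{acm2}, \cite{acm3}
follow a similar plan for $c_1=5$. We know of no other proof of
Theorem~\ref{T:main}.

We work instead with $E$ and $P(E)$ together, on the given $\p^n$. There are
four steps.
\begin{enumerate}
\item If $E(-2)$ has a nonzero section, a line bundle splits off. This is one
$\Ext$ computation, valid for all $n$, and the other summand need not be
identified. The case $n=2$ follows at once.
\item On $\p^3$, Riemann--Roch and Clifford's theorem on a degeneracy curve
leave exactly the numerical types in the list. Apart from the instantons and
(xi), all the bundles are read off from one monad.
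\item On $\p^4$, the inequalities $c_4(E)\geq0$, $c_4(P(E))\geq0$ and
Clifford's theorem lead to a single Beilinson monad, that of Abo, Decker and
Sasakura \cite{ads}.
\item For $n\geq5$, both $E$ and $P(E)$ are $0$-regular, which forces
$E\simeq\Omega^i(i+1)$.
\end{enumerate}

The duality $E\mapsto P(E)$ and the theorems of Beilinson, Horrocks and Severi
are already used in \cite{acm}. We also keep several short arguments from
\cite{acm} and \cite{acm3}; they are credited where they occur and are given in
full. Ohno \cite{oh} combined Kodaira vanishing with exceptional collections
to classify nef bundles with smaller $c_1$, which is related to step (4).

\begin{notation}
We write $\p^n=\p(V)$ for the space of lines in $V=k^{n+1}$, and
$S=k[X_0,\dots,X_n]$. The symbols $\sco$, $\Omega^i$, $\T$ without subscript
refer to $\p^n$. The direct sum of $m$ copies of $\scf$ is $m\scf$, and
$\tH^i_\ast(\scf)=\bigoplus_l\tH^i(\scf(l))$.
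\end{notation}

\section{Preliminaries}\label{S:prelim}

This section sets up the duality and states the classical theorems on which
the proof rests.

Let $E$ be globally generated of rank $r$ with $c_1=4$, and put $F:=P(E)$. The
defining sequence shows that $F$ is admissible, with $c_1(F)=4$ and
$c_2(F)=16-c_2(E)$. Its dual shows that $P(F)\simeq E$ if $E$ is admissible.
Since $P$ commutes with direct sums, it preserves indecomposability of
admissible bundles.

Any exact sequence of vector bundles
\begin{equation}\label{E:pair}
0\lra F^\ast\lra N\sco\lra E\lra0
\end{equation}
gives, by Serre duality,
\begin{equation}\label{E:dual}
\tH^j(E(l))\simeq\tH^{n-1-j}(F(-l-n-1))^\ast\,,\qquad 0\leq j\leq n-1\,,
\end{equation}
provided that $l<0$ if $j=0$, and $l\geq-n$ if $j=n-1$. It also gives
$\tH^n(E(l))=0$ for $l\geq-n$. If $E$ is admissible, then in addition
\begin{equation}\label{E:adm}
\tH^{n-1}(E(-n-1))=\tH^n(E(-n-1))=0\,.
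\end{equation}

For $n\leq5$, the dependency locus $Y$ of $r-1$ general sections of $E$ is
empty or nonsingular of codimension $2$. It has degree $c_2$, and there is an
exact sequence
\begin{equation}\label{E:Y}
0\lra(r-1)\sco\lra E\lra\sci_Y(4)\lra0\,.
\end{equation}
Thus $\tH^j(E(l))\simeq\tH^j(\sci_Y(l+4))$ for $(j,l)$ as in \eqref{E:dual}.
Dualizing \eqref{E:Y} shows that $\omega_Y(n-3)$ is globally generated. If
$\tH^0(E^\ast)=\tH^1(E^\ast)=0$, the connecting map
$k^{r-1}\ra\Ext^1(\sci_Y(4),\sco)$ is bijective. In that case \eqref{E:Y} is
the universal extension, so $Y$ determines $E$, and $r-1=\h^0(\omega_Y(n-3))$
when $n\geq3$.

We use Beilinson's theorem \cite{be} in the form given in \cite[\S6]{efs}.

\begin{thm}\label{T:be}
A coherent sheaf $\scf$ on $\p^n$ is the only cohomology, in degree $0$, of a
complex whose term of degree $p$ is
\[
\textstyle\bigoplus_{j-i=p}\tH^j(\scf(-i))\otimes\Omega^i(i)\,.
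\]
The components $\Omega^i(i)\ra\Omega^{i'}(i')$ of the differential vanish for
$i'\geq i$. The component from $\tH^j(\scf(-i))\otimes\Omega^i(i)$ to
$\tH^j(\scf(-i+1))\otimes\Omega^{i-1}(i-1)$ is induced by the multiplication of
the $S$-module $\tH^j_\ast(\scf)$.
\end{thm}

\begin{cor}\label{C:o(1)}
Let $E$ be admissible, with $\tH^j(E(-2-j))=0$ for $0\leq j\leq n-2$. Then
$\tH^0(E(-1))\otimes\sco(1)$ is a direct summand of $E$.
\end{cor}

\begin{proof}
By the hypothesis and \eqref{E:adm}, the complex of $E(-1)$ is zero in degree
$-1$. So $E(-1)$ is the kernel of the differential in degree $0$, and this
differential kills the summand $\tH^0(E(-1))\otimes\sco$.
\end{proof}

\begin{lemma}\label{L:van}
Let $E$ be a globally generated bundle on $\p^n$ with $c_1=4$.
\begin{enumerate}
\item[(a)] $\tH^j(E(l))=0$ for $j>0$ and $l\geq4-n$.
\item[(b)] If $n\geq4$, then $\tH^1(E(l))=0$ for $l\leq-3$.
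\item[(c)] If $n=5$, then $\tH^2(E(-4))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Lefschetz principle we may take $k={\mathbb C}$.

(a) This is Griffiths' theorem \cite[\S7.3]{laz}: on a projective manifold $X$,
the bundle $\omega_X\otimes E\otimes\det E\otimes L$ has no higher cohomology
if $E$ is globally generated and $L$ is an ample line bundle.

(b) Let $n=4$. We must show that $\tH^1(\sci_Y(l))=0$ for $l\leq1$. This is
clear if $Y$ is empty or lies in a hyperplane. Otherwise $Y$ is connected,
because two surfaces in $\p^4$ meet, and this settles $l\leq0$. By Severi's
theorem \cite{se}, $Y$ is linearly normal unless it is a projected Veronese
surface. The latter is excluded, since its $\omega_Y(1)\simeq\sco_{\p^2}(-1)$
is not globally generated. For $n>4$, induction and restriction to a
hyperplane show that $\tH^1(E(l-1))\ra\tH^1(E(l))$ is onto for $l\leq-3$, and
these groups vanish for $l\ll0$.

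(c) One has $\tH^2(E(-4))\simeq\tH^1(\sco_Y)$. By Barth's theorem \cite{ba}, a
nonsingular threefold in $\p^5$ has first Betti number $0$.
\end{proof}

\begin{lemma}\label{L:cliff}
Let $L$ be a very ample line bundle of degree $d\leq8$ on a nonsingular
connected curve $C$. If $\h^0(L)\geq5$ and $\h^1(L)>0$, then $d=8$,
$L\simeq\omega_C$, and $C$ has genus $5$.
\end{lemma}

\begin{proof}
Equality holds in Clifford's inequality $\h^0(L)\leq d/2+1$. So $L$ is
canonical or a multiple of a hyperelliptic pencil \cite[IV, Thm.~5.4]{hag}. A
special multiple of such a pencil is not very ample.
\end{proof}

\section{A general splitting result and the case $c_1=4$ on $\p^2$}
\label{S:split}

We show here that a nonzero section of $E(-c_1+2)$ produces a line bundle
summand of $E$. In \cite[\S2]{acm} this is obtained by listing all such
bundles. Only the following property of the degeneracy scheme is needed.

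\begin{lemma}\label{L:Z}
Let $Z\subset\p^n$ be locally Cohen--Macaulay of pure codimension $2$, with
$\sci_Z(2)$ globally generated. Then $\omega_Z$ is $(n-1)$-regular.
\end{lemma}

\begin{proof}
We may assume $n\geq3$. By duality it suffices to prove that
\begin{equation}\label{E:Z}
\tH^j(\sco_Z(l))=0\quad\text{for } j<n-2 \text{ and } l<0\,.
\end{equation}
This holds if $Z$ is arithmetically Cohen--Macaulay. Now $Z$ lies in a
complete intersection of two quadrics. If $Z$ has degree $1$ or $4$, or is
integral of degree $2$, it is a complete intersection. If it has degree $3$,
it is linked to a linear space, hence arithmetically Cohen--Macaulay \cite{ps}.

In the remaining case $Z$ has degree $2$ and contains an $(n-2)$-plane
$\Lambda$. The sheaf $\sci_\Lambda/\sci_Z$ is Cohen--Macaulay of dimension
$n-2$ and multiplicity $1$, so it is $\sco_{\Lambda'}(c)$ for some
$(n-2)$-plane $\Lambda'$. For \eqref{E:Z} it is enough to see that $c\leq0$. If
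$\Lambda'\neq\Lambda$, this sheaf embeds into $\sco_{\Lambda'}$. If
$\Lambda'=\Lambda$, then
\[
\sci_Z/\sci_\Lambda^2=\Ker\bigl(2\sco_\Lambda(-1)\ra\sco_\Lambda(c)\bigr)
\simeq\sco_\Lambda(-2-c)\,,
\]
whose twist by $2$ is globally generated. In both cases $c\leq0$.
\end{proof}

\begin{prop}\label{P:split}
Let $E$ be admissible, with $c_1\geq3$ and $\tH^0(E(-c_1+2))\neq0$. Then $E$
has a direct summand of rank $1$.
\end{prop}

\begin{proof}
Assume $r=\rk E\geq2$. Let $a$ be maximal with $\tH^0(E(-a))\neq0$, so that
$a\geq1$ and $b:=c_1-a\leq2$. A nonzero map $\sco(a)\ra E$ vanishes in
codimension $\geq2$. Together with $r-2$ general sections, it gives a map that
drops rank in codimension $\geq2$. The Hilbert--Burch theorem yields an exact
sequence
\[
0\lra\sco(a)\oplus(r-2)\sco\lra E\lra\sci_Z(b)\lra0\,,
\]
with $Z$ empty or as in Lemma~\ref{L:Z}. Let $(\xi_0,\xi_1,\dots,\xi_{r-2})$ be
its class. Since $\tH^1(E^\ast)=0$, the elements $\xi_1,\dots,\xi_{r-2}$ span
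$\Ext^1(\sci_Z(b),\sco)$.

For $l\geq0$ one has $\tH^1(\sco(l-b))=\tH^2(\sco(l-b))=0$, hence
\[
\Ext^1(\sci_Z(b),\sco(l))\simeq\tH^0(\omega_Z(n+1-b+l))\,.
\]
By Lemma~\ref{L:Z} and the Castelnuovo--Mumford lemma, the direct sum of these
spaces is generated over $S$ by its part with $l=0$. So
$\xi_0=\sum_{i\geq1}f_i\xi_i$ with $f_i\in S_a$. This says that
\[
(1,-f_1,\dots,-f_{r-2}):\sco(a)\oplus(r-2)\sco\lra\sco(a)
\]
extends to $E$. The extension is a left inverse of $\sco(a)\ra E$.
\end{proof}

Since $c_2(E)+c_2(P(E))=16$, items (i) and (ix) reduce Theorem~\ref{T:main} to
the bundles satisfying the following condition:
\[
(\ast)\qquad E\text{ is indecomposable and admissible},\quad c_1=4,\quad
c_2\leq8,\quad E\not\simeq\sco(4)\,.
\]
For such a bundle we always write $F:=P(E)$. Both $E$ and $F$ are
indecomposable of rank $\geq2$, so Proposition~\ref{P:split} gives
\begin{equation}\label{E:h0}
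\tH^0(E(-2))=\tH^0(F(-2))=0\,.
\end{equation}
If $c_2=8$, then $F$ satisfies $(\ast)$ as well.

\begin{prop}\label{P:n2}
No bundle on $\p^2$ satisfies $(\ast)$.
\end{prop}

\begin{proof}
By \eqref{E:Y}, $\h^0(E(-1))=\h^0(\sci_Y(3))\geq10-c_2>0$. By \eqref{E:h0} and
Corollary~\ref{C:o(1)}, $\sco(1)$ would be a direct summand of $E$.
\end{proof}

\section{The case $c_1=4$, $c_2\leq8$ on $\p^3$}\label{S:n3}

We first treat the case where the curve $Y$ of \eqref{E:Y} is disconnected.
Then we describe the monad from which the remaining bundles of rank $\geq3$
are obtained. The secant line argument in the next proof comes from \cite{ce}
and \cite[Lemma~4.1]{acm}.

\begin{lemma}\label{L:disc}
Let $E$ be admissible on $\p^3$, with $c_1=4$, $c_2\leq8$ and
$\tH^1(E(-4))\neq0$. Then $E$ is of type \emph{(xi)}, and $\tH^1(E)\neq0$.
\end{lemma}

\begin{proof}
Since $\tH^1(\sci_Y)\neq0$, the curve $Y$ is disconnected. Since $\omega_Y$ is
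globally generated, each component has genus $\geq1$ and degree $\geq3$.
Suppose that a component lies in a plane. That plane meets the rest of $Y$ in
a scheme of length $\geq3$, and the line spanned by a subscheme of length $2$
is at least $5$-secant to $Y$. This is impossible, because $\sci_Y(4)$ is
globally generated. So $Y$ consists of two disjoint elliptic quartics
$\{q_1=q_2=0\}$ and $\{q_3=q_4=0\}$.

Let $K$ be the kernel of the epimorphism $(q_1,\dots,q_4):4\sco(2)\ra\sco(4)$.
The map $(f_i)\mapsto f_1q_1+f_2q_2$ sends $K$ onto $\sci_Y(4)$, with kernel
$2\sco$. As $\tH^0(K^\ast)=\tH^1(K^\ast)=0$, this is the universal extension,
so $E\simeq K$. Finally, $\tH^1(K)=(S/(q_1,\dots,q_4))_4\neq0$.
\end{proof}

\begin{cor}\label{C:h1}
Let $E$ be globally generated on $\p^3$, with $c_1=4$, $c_2=8$ and
$\tH^1(E(-4))=0$. Then $\tH^1(P(E)(-4))=0$ and $\tH^1(E)=0$.
\end{cor}

\begin{proof}
By \eqref{E:dual}, $\tH^1(P(E))=0$. Apply Lemma~\ref{L:disc} to $P(E)$, and
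then \eqref{E:dual} again.
\end{proof}

\begin{lemma}\label{L:monad}
Let $G$ be a vector bundle on $\p^3$. Assume that the numbers $\h^j(G(l))$,
$-5\leq l\leq-2$, vanish, with the possible exception of
\begin{gather*}
u:=\h^1(G(-3))\,,\qquad w:=\h^1(G(-2))\,,\\
b:=\h^2(G(-5))\,,\qquad a:=\h^3(G(-5))=\h^0(G^\ast(1))\,.
\end{gather*}
\begin{enumerate}
\item[(a)] In the Grothendieck group,
\[
[G(-2)]=(4u-w)[\sco]+(a-b)[\sco(-1)]-u[\sco(1)]\,.
\]
In particular, $a-b=\rk G+w-3u$.
\item[(b)] If $u=1$, $w>0$ and $b>0$, then $G$ is decomposable, of rank
$\geq4$.
\item[(c)] Assume that $a\leq3$, or that $(u,w,b)=(1,3,0)$ and
$\tH^0(G(-1))=0$. Then $G(-2)$ is the cohomology of a monad
\[
b\sco(-1)\lra(4u-w)\sco\oplus a\sco(-1)\lra u\sco(1)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{T:be}, $G(-2)$ is the cohomology of a monad
\[
b\sco(-1)\xra{\binom{\alpha}{0}}u\Omega(1)\oplus a\sco(-1)
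\xra{(\beta,\,\gamma)}w\sco\,.
\]
The Euler sequence $0\ra u\Omega(1)\ra4u\sco\ra u\sco(1)\ra0$ gives (a). It
also shows that $\beta$ extends to a constant map $\mu:4u\sco\ra w\sco$.

(b) The map $\alpha$ is locally split, so each component
$\sco(-1)\ra\Omega(1)\subset4\sco$ is given by four independent linear forms.
Hence $\mu\alpha=0$ forces $\mu=0$, and
$G(-2)\simeq\Cok\alpha\oplus\Ker\gamma$. The first summand is nonzero because
$\Omega(1)$ does not split. The second has rank $\geq3$, because
$(\Ker\gamma)(1)$ has Chern polynomial $(1+h)^{-w}$.

(c) We check that $\mu$ is surjective. If not, $\gamma$ induces an epimorphism
$a\sco(-1)\ra\sco$, so $a\geq4$. Under the second hypothesis, the kernel of
$\mu:S_1\ra k^3$ would contain two independent forms $\ell,\ell'$, and
$\ell\wedge\ell'\in\tH^0(\Omega(2))$ would be a nonzero section of $G(-1)$. So
$\mu$ is surjective and $\Ker(\mu,\gamma)\simeq(4u-w)\sco\oplus a\sco(-1)$. By
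the snake lemma, this bundle maps onto $u\sco(1)$ with kernel
$\Ker(\beta,\gamma)$.
\end{proof}

\begin{prop}\label{P:n3}
A bundle $E$ on $\p^3$ satisfying $(\ast)$ is of one of the types
\emph{(ii)--(vii)} or \emph{(x)--(xv)}.
\end{prop}

\begin{proof}
By Lemma~\ref{L:disc} we may assume that $\tH^1(E(-4))=0$. Then $Y$, which is
not empty by \eqref{E:h0}, is connected, and $\tH^1(E(l))=0$ for $l\leq-4$. Let
$d=c_2$ be its degree and $g\geq1$ its genus, so that $\rk E=g+1$. By
\eqref{E:dual}, \eqref{E:adm} and \eqref{E:h0}, the groups $\tH^2(E(l))$ and
$\tH^3(E(l))$ vanish for $l\geq-4$, except possibly $\tH^2(E(-3))$. Put
\[
f:=\h^2(E(-3))=\h^0(F(-1))=\h^1(\sco_Y(1))\,.
\]
As $Y$ lies on no quadric, Riemann--Roch on $Y$ gives
\begin{equation}\label{E:rr}
u:=\h^1(E(-3))=d-g-3+f\,,\qquad w:=\h^1(E(-2))=2d-g-9\,.
\end{equation}

\step{Claim}{$u\geq1$.}
\emph{Indeed}, if $u=0$, then $\tH^0(E(-1))=0$ by Corollary~\ref{C:o(1)}. Hence
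\[
\h^1(E(-1))=-\chi(\sci_Y(3))=3d-g-19=2d-16-f\,.
\]
As $d\leq8$, both $f$ and $\h^1(E(-1))$ vanish. Theorem~\ref{T:be} for $E(-1)$
now gives $E\simeq w\Omega(2)$, with $w=2$. This contradicts $(\ast)$.

\step{Case 1}{$f>0$.}
Since $\h^0(\sco_Y(1))=4+u\geq5$, Lemma~\ref{L:cliff} gives $d=8$, $g=5$ and
$f=1$. So $u=1$, $w=2$ and $\rk E=6$.

As in \cite[\S1]{acm3}, a nonzero map $\sco(1)\ra F$ is injective on global
sections, so it induces a locally split monomorphism $\Omega(1)\ra E^\ast$
between the kernels of the evaluation maps. Dualizing, we get
\[
0\lra K\lra E\lra\T(-1)\lra0\,,\qquad\rk K=3\,.
\]
The map $\tH^1(\Omega)\ra\tH^1(E^\ast(-1))$ is identified with the isomorphism
$\tH^0(\sco)\ra\tH^0(F(-1))$. So its dual $\tH^2(E(-3))\ra\tH^2(\T(-4))$ is
bijective. The bundles $\T(l-1)$, $-4\leq l\leq-2$, have no other cohomology,
and $\tH^0(\T(-6))=0$. Therefore Lemma~\ref{L:monad} applies to $K$, with $u=1$
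and $w=2$. It gives $b=0$, $a=2$, and
\[
K\simeq\Ker\bigl(p:2\sco(2)\oplus2\sco(1)\lra\sco(3)\bigr)
\]
for an epimorphism $p$. A base point free pencil of binary quadrics is spanned
by two squares, so we may take $p=(X_0,X_1,X_2^2,X_3^2)$.

We conclude as in \cite[\S6]{acm}. Since $\tH^1(K)=0$, the map
$4\sco\ra\T(-1)$ lifts to $E$. So $E$ is the cokernel of
$\binom{s'}{x}:\sco(-1)\ra K\oplus4\sco$ for some $s'\in\tH^0(K(1))$. The
module $\tH^0_\ast(K)$ is generated by the Koszul relations, which have degree
$\leq0$ except for $s$. Hence $s'=cs+\tau x$ with $c\in k$ and
$\tau:4\sco\ra K$. An automorphism of $K\oplus4\sco$ removes $\tau x$. As $E$
is indecomposable, $c\neq0$, and $E$ is of type (xv).

\step{Case 2}{$f=0$ and $g=1$.}
Here $E$ has rank $2$, and $E(-2)$ is an instanton with
$c_2=d-4=u\in\{1,2,3,4\}$. It has no jumping line of order $\geq3$, since $E$
is globally generated. We obtain (ii), (iii), (v) and (x).

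\step{Case 3}{$f=0$ and $g\geq2$.}
Lemma~\ref{L:monad} applies to $E$ itself. By \eqref{E:rr} and the Claim,
$g\leq d-4$. The possibilities are listed below, with the types to which they
will lead.
\[
\begin{array}{c|cccccc}
(d,g)&(6,2)&(7,3)&(8,4)&(7,2)&(8,2)&(8,3)\\ \hline
(u,w)&(1,1)&(1,2)&(1,3)&(2,3)&(3,5)&(2,4)\\
a-b&1&3&5&0&-1&2\\
\text{type}&\text{(iv)}&\text{(vii)}&\text{(xiv)}&\text{(vi)}&\text{(xii)}&
\text{(xiii)}
\end{array}
\]
We need two facts, special cases of which occur in \cite[\S6]{acm}.

\step{Claim 3.1}{If $d=8$, then $\tH^0(E(-1))=0$.}
\emph{Indeed}, $F$ satisfies $(\ast)$, and $\tH^1(F(-4))=0$ by
Corollary~\ref{C:h1}. If $\tH^0(E(-1))\neq0$, then $F$ falls under Case 1, so
$\h^1(F(-2))=2$. But $\h^1(F(-2))=w\geq3$ by \eqref{E:dual}.

\step{Claim 3.2}{The zero scheme of a nonzero section of $E^\ast(1)$ is empty
or a simple point.}
\emph{Indeed}, view the section as a map $E\ra\sco(1)$. Its zero scheme is
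defined by the image $U\subset S_1$ of $\tH^0(E)$. Suppose that $\dim U\leq2$.
Then the kernel of $U\otimes\sco\ra\sco(1)$ is $0$ or $\sco(-1)$, and
$\tH^0(E)\otimes\sco\ra U\otimes\sco$ maps $F^\ast$ into it. Since $f=0$, it
maps $F^\ast$ to zero. So $U\otimes\sco$ is a quotient of $E$, contrary to
$\tH^0(E^\ast)=0$.

\medskip\noindent$\bullet$\quad
\emph{Assume $u=1$.} Then $b=0$ by Lemma~\ref{L:monad}(b). By
Lemma~\ref{L:monad}(c) and Claim 3.1, $E(-2)$ is the kernel of an epimorphism
$(4-w)\sco\oplus a\sco(-1)\ra\sco(1)$. For $w=3$ this is (xiv). In every case
the $4-w$ linear forms are independent, and the $a$ quadrics are independent
modulo them, as otherwise a line bundle would split off. For $w=1,2$ the
quadrics therefore form a basis of the quadratic forms in the remaining $w$
variables. This gives (iv) and (vii).

\medskip\noindent$\bullet$\quad
\emph{Assume $(d,g)=(8,3)$.} Then $E^\ast(1)$ has rank $4$ and trivial
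determinant, so $\W^3(E^\ast(1))\simeq E(-1)$. By Claim 3.1, any three sections
of $E^\ast(1)$ are dependent at every point. If $a\geq3$, take a
$3$-dimensional space $A$ of sections. The locus
$\{([\sigma],y):\sigma(y)=0\}\subset\p(A)\times\p^3$ maps onto $\p^3$, so it
has a positive dimensional fibre over $\p(A)\simeq\p^2$. This contradicts
Claim 3.2. Thus $a=2$, $b=0$, and Lemma~\ref{L:monad}(c) gives (xiii).

\medskip\noindent$\bullet$\quad
\emph{Assume $g=2$ and $d\in\{7,8\}$.} By Lemma~\ref{L:monad}(a), the rank $3$
bundle $E^\ast(1)$ has Chern polynomial $(1-h)^{4u-w}(1-2h)^{-u}$. So its $c_3$
is $2$ for $d=7$ and $3$ for $d=8$. By Claim 3.2, $a=0$, and
Lemma~\ref{L:monad}(c) applies. It remains to rewrite the two monads, which we
do as in \cite[\S\S5--6]{acm}.

If $d=7$, then $E(-2)$ is the kernel of an epimorphism
$A\otimes\sco\ra B\otimes\sco(1)$, with $\dim A=5$ and $\dim B=2$. Such an
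epimorphism is a linear map $B^\ast\otimes V\ra A^\ast$ that kills no nonzero
decomposable tensor. On $\p(B^\ast)\simeq\p^1$ it defines an exact sequence
\[
0\lra V\otimes\sco_{\p^1}(-1)\lra A^\ast\otimes\sco_{\p^1}\lra
\sco_{\p^1}(4)\lra0\,.
\]
Taking sections shows that this is the evaluation sequence of
$\sco_{\p^1}(4)$. So all such epimorphisms are equivalent under
$\mathrm{GL}(A)\times\mathrm{GL}(V)$, and the matrix in (vi) is one of them.

If $d=8$, the monad is $\sco(-1)\ra7\sco\ra3\sco(1)$. So $E(-2)$ is the kernel
of an epimorphism $\T(-1)\oplus3\sco\ra3\sco(1)$. Consider the Koszul sequence
\[
0\lra\T(-1)\lra6\sco(1)\lra\Omega(3)\lra0\,.
\]
Since $\Ext^1(\Omega(3),\sco(1))=0$, the epimorphism extends to
$\eta:6\sco(1)\oplus3\sco\ra3\sco(1)$. The component $6\sco(1)\ra3\sco(1)$ is
surjective, because $3\sco$ cannot map onto $\sco(1)$. Hence
$\Ker\eta\simeq3\sco(1)\oplus3\sco$. By the snake lemma it maps onto
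$\Omega(3)$ with kernel $E(-2)$. This is (xii).
\end{proof}

\section{The case $c_1=4$, $c_2\leq8$ on $\p^4$}\label{S:n4}

In this section we compute the Beilinson monad of $E(-1)$ directly on $\p^4$.
Nothing from Section~\ref{S:n3} is used. We begin with the assertions about
$\phi$ made in (xvi).

\begin{lemma}\label{L:phi}
With the notation of \emph{(xvi)}, there exist morphisms $\phi:E'\ra\sco(2)$
with $\tH^0(\phi(-1))$ injective. Each of them is an epimorphism with globally
generated kernel.
\end{lemma}

\begin{proof}
Let $U=\langle X_0,\dots,X_3\rangle$, and let $y$ be the point defined by $U$.
Then
\[
C_i=\W^iU\otimes\sco(-i)\oplus\W^{i-1}U\otimes\sco(-i-1)\,,
\qquad \tH^0(E'(-1))=\W^3U\,.
\]
Given any $\phi$, let $\psi$ be the composite $C_3(4)\ra E'\ra\sco(2)$. The
dual Koszul complex of $S$-modules is exact at $C_3^\ast$, so $\psi$ factors
through $\delta_3(4)$ and a map $C_2(4)\ra\sco(2)$. The first component of
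this map is a skew form $\lambda\in\W^2U^\ast$, and every $\lambda$ occurs for
some $\phi$. On $\W^3U$, the map $\psi$ is the contraction $\W^3U\ra U$ with
$\lambda$. On $\W^2U$, it is $\pm X_4^2\lambda$ modulo $US_1$. So
$\tH^0(\phi(-1))$ is injective if and only if $\lambda$ is nondegenerate. In
that case the entries of $\psi$ generate the ideal $(U,X_4^2)$, and $\phi$ is
an epimorphism.

Moreover, $\lambda$ then maps $\Ker\psi$ onto $\sci_y\subset\sco$, with kernel
isomorphic to the globally generated sheaf
$R:=\Ker(U\otimes\sco(1)\ra\sco(2))\oplus5\sco$. It also maps the image of
$\delta_4(4)$ onto $\sci_y$, by the same contraction. Hence $\Ker\phi$ is a
quotient of $R$.
\end{proof}

\begin{prop}\label{P:n4}
A bundle $E$ on $\p^4$ satisfying $(\ast)$ is of type \emph{(xvi)}.
\end{prop}

\begin{proof}
Put $t:=8-c_2\in[0,8]$ and
\[
e:=\h^0(E(-1))\,,\qquad m:=\h^1(E(-2))\,,\qquad q:=\h^1(E(-1))\,.
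\]
Let $e',m',q'$ be the same numbers for $F$. By Lemma~\ref{L:van}, the modules
$\tH^1_\ast(E)$ and $\tH^1_\ast(F)$ live in degrees $-2$ and $-1$. By
\eqref{E:dual}, $\tH^2_\ast(E)$ lives in degrees $-4$ and $-3$, with dimensions
$q'$ and $m'$. By \eqref{E:dual}, \eqref{E:adm} and \eqref{E:h0}, the groups
$\tH^3(E(l))$ and $\tH^4(E(l))$ vanish for $l\geq-5$, except that
$\h^3(E(-4))=e'$. Put $A_i:=\Omega^i(i+1)$. Theorem~\ref{T:be} for $E(-1)$
shows that $E$ is the cohomology of a monad
\begin{equation}\label{E:monad4}
q'A_3\lra eA_0\oplus mA_1\oplus m'A_2\oplus e'A_3\lra qA_0\,.
\end{equation}

Let $p_i=i!\,\mathrm{ch}_i$ be the power sums of the Chern roots. The Koszul
complex gives the following values of $(p_1,\dots,p_4)$ on $A_0,\dots,A_3$:
\[
(1,1,1,1),\quad(3,1,-3,-11),\quad(3,-1,-3,11),\quad(1,-1,1,-1)\,.
\]
The equations $p_1(E)=4$ and $p_2(E)=2t$ therefore read
\begin{equation}\label{E:eq}
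e-q=2+t-2m-m'\,,\qquad e'-q'=2-t-m-2m'\,.
\end{equation}
It follows that $p_3(E)=4-6(m+m')$ and $p_4(E)=2t-12(m-m')$. Newton's identity
$24c_4=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4$ now gives
\[
0\leq c_4(E)=16-\tfrac12t(17-t)-5m-11m'\,.
\]
If $t=0$, the same inequality for $F$ gives $11m+5m'\leq16$. So one of the
following holds:
\begin{equation}\label{E:three}
t=0,\ m\leq1,\ m'\leq1\,;\qquad t=1,\ m\leq1,\ m'=0\,;\qquad t=2,\ m=m'=0\,.
\end{equation}

The surface $Y$ of \eqref{E:Y} is connected, and $\h^0(\sco_Y(1))=5$ by
\eqref{E:h0} and Lemma~\ref{L:van}(b). Moreover,
\[
\h^1(\sco_Y)=q',\quad\h^2(\sco_Y)=e',\quad\h^1(\sco_Y(1))=m',\quad
\h^2(\sco_Y(1))=0\,.
\]
For a general hyperplane section $C$ of $Y$ we get an exact sequence
\begin{equation}\label{E:C}
0\ra k^4\ra\tH^0(\sco_C(1))\ra k^{q'}\ra k^{m'}\ra\tH^1(\sco_C(1))\ra
k^{e'}\ra0\,.
\end{equation}

\step{Claim 1}{$t=0$ and $m=m'=1$.}
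\emph{Indeed}, suppose that $m'=0$. By \eqref{E:eq} and \eqref{E:three},
$e\geq q$ and $e'\geq q'$, and $e'>q'$ if $t=0$. By \eqref{E:C},
$\h^0(\sco_C(1))=4+q'$ and $\h^1(\sco_C(1))=e'$. If $q'>0$,
Lemma~\ref{L:cliff} gives $t=0$ and $e'=q'=1$, which is impossible. So $q'=0$.
Corollary~\ref{C:o(1)} then gives $e=0$, hence $q=0$. By \eqref{E:monad4}, $E$
is one of the $A_i$, but none of them has $c_1=4$. Thus $m'=1$ and $t=0$. The
same argument for $F$ gives $m=1$.

\step{Claim 2}{$e=e'=0$ and $q=q'=1$.}
\emph{Indeed}, $q=e+1$ and $q'=e'+1$ by \eqref{E:eq}. By \eqref{E:C},
$\chi(\sco_C(1))=4$. So $C$ has degree $8$ and genus $5$, and $K_Y\cdot C=0$ by
adjunction. If $e'=\h^0(\omega_Y)$ were positive, $\omega_Y$ would be trivial,
and Kodaira vanishing would give $m'=\h^1(\omega_Y(1))=0$. Hence $e'=0$, and
$e=0$ by symmetry.

\step{Claim 3}{$\tH^3_\ast(E)=0$, and the module $\tH^2_\ast(E)$ is cyclic.}
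\emph{Indeed}, put $Q:=\T(-1)$. Its fibre at $[z]$ is $V/kz$, and
$\tH^0(\W^iQ)=\W^iV$. Dualizing \eqref{E:monad4}, we see that $E^\ast(1)$ has
rank $5$ and is the cohomology of a monad
\[
\sco\lra\W^2Q\oplus Q\overset{\theta}{\lra}\W^3Q\,,
\]
where $\theta$ is exterior multiplication by some $v\in V$ and
$\omega\in\W^2V$ (compare \cite{ads} and \cite[\S1]{acm3}). One has $v\neq0$,
because the rank $4$ bundles $Q$ and $\W^3Q$ are not isomorphic. By
Theorem~\ref{T:be}, the multiplication
$S_1\otimes\tH^2(E(-4))\ra\tH^2(E(-3))$ is then nonzero. So $\tH^2_\ast(E)$ is
cyclic.

The class of $\omega$ in $\W^2(V/kv)$ is nondegenerate. Otherwise it is the
class of $z\wedge z'$ for some $z\notin kv$, and at $[z]$ the image of $\theta$
lies in the proper subspace $v\wedge\W^2(V/kz)$. So multiplication by $\omega$
maps $V/kv$ onto $\W^3(V/kv)$. Thus $\tH^0(\theta)$ is onto, and
$\tH^1(E^\ast(1))=0$. The groups $\tH^2(E^\ast)$, $\tH^3(E^\ast(-1))$ and
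$\tH^4(E^\ast(-2))$ vanish by Serre duality, so $E^\ast$ is $2$-regular. Hence
$\tH^3(E(l))=0$ for $l\leq-6$. The same holds for $l\geq-5$, because $e'=0$.

\medskip

In suitable coordinates we now have
\[
\tH^2_\ast(E)\simeq M:=\bigl(S/(X_0,\dots,X_3,X_4^2)\bigr)(4)\,.
\]
By Claim 3 for $F$ and \eqref{E:dual}, the length $2$ module $\tH^1_\ast(E)$
also has nonzero multiplication. As in \cite[\S7]{acm}, we kill it: its
generator defines an extension
\[
0\lra E\lra E''\overset{\phi}{\lra}\sco(2)\lra0
\]
with $\tH^1_\ast(E'')=\tH^3_\ast(E'')=0$ and $\tH^2_\ast(E'')\simeq M$. By
Horrocks' theorem \cite{ho}, a bundle with this cohomology is the direct sum of
line bundles and of the sheaf associated to $\Ker(L_2\ra L_1)$, where
$L_\bullet$ is the minimal free resolution of $M$. That sheaf is
$\Ker\delta_2(4)\simeq E'$. Both $E'$ and $E''$ have rank $6$, so
$E''\simeq E'$. Finally, $\tH^0(\phi(-1))$ is injective because $e=0$.
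\end{proof}

\section{The case $c_1=4$, $c_2\leq8$ on $\p^n$, $n\geq5$}\label{S:n5}

From dimension $5$ on, Lemma~\ref{L:van} reduces the Beilinson complex to a
single term.

\begin{lemma}\label{L:reg}
Consider any exact sequence \eqref{E:pair} on $\p^n$, $n\geq5$, with $c_1(E)=4$
and $\tH^0(F(-2))=0$. Then $E$ is $0$-regular.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:van}(a), $\tH^1(E(-1))=0$. Let $n=5$. Then $\tH^5(E(-5))=0$,
and for $j=2,3,4$ the group $\tH^j(E(-j))$ is dual to $\tH^2(F(-4))$,
$\tH^1(F(-3))$, $\tH^0(F(-2))$, respectively. These vanish by
Lemma~\ref{L:van} and the hypothesis.

Let $n>5$, and let $H$ be a hyperplane. Since $\tH^1(F(-3))=0$, one has
$\tH^0(F_H(-2))=0$, so $E_H$ is $0$-regular by induction. For $j\geq2$ it
follows that $\tH^j(E(-j))$ injects into $\tH^j(E(l))$ for all $l\geq-j$, and
so it vanishes.
\end{proof}

\begin{prop}\label{P:n5}
A bundle $E$ on $\p^n$, $n\geq5$, satisfying $(\ast)$ is of type
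\emph{(viii)}.
\end{prop}

\begin{proof}
By \eqref{E:h0} and Lemma~\ref{L:reg}, both $E$ and $F$ are $0$-regular.
Consider the groups $\tH^j(E(-1-i))$, $0\leq i,j\leq n$. Those with $j>i$
vanish by the regularity of $E$. Those with $i=n$ and $j\geq n-1$ vanish by
\eqref{E:adm}. The remaining ones with $j<i$ are dual to $\tH^{n-1-j}(F(i-n))$,
and vanish by the regularity of $F$. By Theorem~\ref{T:be} and
indecomposability, $E\simeq\Omega^i(i+1)$ for some $i<n$. This bundle has
$c_1=\binom{n-1}{i}$, so $n=5$ and $i\in\{1,3\}$. Since $c_2(\Omega(2))=7$ and
$c_2(\Omega^3(4))=9$ on $\p^5$, we get $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
If $c_2\leq8$, then $E\simeq\sco(4)$ or $E$ satisfies $(\ast)$, and we apply
Propositions~\ref{P:n2}, \ref{P:n3}, \ref{P:n4} and \ref{P:n5}. If $c_2>8$,
then $P(E)$ has $c_2<8$, so it is of one of the types (i)--(viii), and
$E\simeq P(P(E))$ is of type (ix). The last sentence of (xvi) is contained in
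Lemma~\ref{L:phi}. The word ``general'' is justified for (v) in Case 2 of the
proof of Proposition~\ref{P:n3}, and for the other types by
Proposition~\ref{P:open} below.
\end{proof}

\appendix
\section{The general members of the families with $c_2=8$ on $\p^3$}
\label{A:general}

We prove here the openness statement contained in Theorem~\ref{T:main}. For
completeness we then show that the open sets are not empty.

\begin{prop}\label{P:open}
Let $E(-2)$ vary in a family of $4$-instantons, or among the kernels of all the
epimorphisms of the form \emph{(xii)}, \emph{(xiii)} or \emph{(xiv)}. Then the
globally generated $E$ satisfy $\tH^1(E)=0$, and they form an open subset of
the family.
\end{prop}

\begin{proof}
Every member has $c_1=4$, $c_2=8$ and $\tH^1(E(-4))=0$. If it is globally
generated, then $\tH^1(E)=0$ by Corollary~\ref{C:h1}. By base change its
sections extend to the neighbouring members, and they generate these too.
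\end{proof}

A $3$-instanton $G$ without jumping lines of order $3$ has $G(2)$ globally
generated \cite[Prop.~1.1.1]{gs}, and there exist $4$-instantons $G$ with
$G(2)$ globally generated \cite{ce}, \cite{acm4}. Here are examples in the
other three families. The first and the last are taken, in substance, from
\cite[\S6]{acm}.

\medskip\noindent$\bullet$\quad
\emph{Type} (xiv). Take $X_3$ and the five Pfaffians of a general skew
$5\times5$ matrix of linear forms in $X_0,X_1,X_2$. The relations among the
Pfaffians are generated by the columns of the matrix \cite{bue}. So the
relations among the six forms are generated in degree $3$, and $E$ is globally
generated.

\medskip\noindent$\bullet$\quad
\emph{Type} (xiii). Take the epimorphism $(A,\,q\cdot\mathrm{id})$, where
\[
A=\begin{pmatrix}X_0&X_1&X_2&X_3\\0&X_1&2X_2&3X_3\end{pmatrix},\qquad
q=X_0^2+\dots+X_3^2\,.
\]
The sheaf $\Cok A$ is supported at the four coordinate points, so $q$ acts
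bijectively on it. Hence $E$ is generated by the sections $(-qz,Az)$,
$z\in k^4$, together with $\Ker(A:4\sco(2)\ra2\sco(3))$. The Buchsbaum--Rim
complex of $A$ shows that this kernel is a quotient of $4\sco$.

\medskip\noindent$\bullet$\quad
\emph{Type} (xii). Let $\Sigma\simeq\p^1\times\p^1$ be a quadric surface, with
first projection $\pi$. A general $3$-dimensional subspace
$\Lambda\subset\tH^0(\sco_\Sigma(1,3))=k^2\otimes k^4$ is base point free and
contains no nonzero decomposable tensor. Let $\scg$ be the kernel of
$\Lambda\otimes\sco_\Sigma\ra\sco_\Sigma(1,3)$. Theorem~\ref{T:be} for
$\sco_\Sigma(-1,1)$ gives
\[
0\lra3\sco(1)\lra\Omega(3)\lra\sco_\Sigma(1,3)\lra0\,.
\]
Lifting $\Lambda$ to $\tH^0(\Omega(3))$, we get an epimorphism as in (xii) and
an exact sequence $0\ra3\sco\ra E\ra\scg(2,2)\ra0$. On a fibre of $\pi$, the
bundle $\scg$ has degree $-3$ and no sections, so it splits with degrees
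$(-1,-2)$. Hence $\pi^\ast\pi_\ast\scg(2,2)\ra\scg(2,2)$ is onto. Since
$\scg^\ast\simeq\scg(1,3)$, there is an exact sequence
\[
0\lra\sco_\Sigma(0,-4)\lra3\sco_\Sigma(1,-1)\lra\scg(2,2)\lra0\,.
\]
It gives $\pi_\ast\scg(2,2)\simeq3\sco_{\p^1}$. So $\scg(2,2)$, and therefore
$E$, is globally generated.

\end{document}
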